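\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ran}{ran}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title[The strength of mutual stationarity with divergent cofinalities]
{The exact consistency strength of mutual stationarity with divergent uncountable cofinalities}
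\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E45, 03E55}

\begin{abstract}
We turn the lower bound of Adolf, Cox and Welch for mutual stationarity with divergent uncountable cofinalities into an equiconsistency. The exact strength is strictly above their bound. It is strictly below that of one cardinal of Mitchell order $\omega_m+1$, whereas the consistency proof of Liu and Shelah uses infinitely many such cardinals.
\end{abstract}

\maketitle

\section{Introduction}

Foreman and Magidor \cite{FM} proposed the following version of stationarity for singular cardinals. We need it only at $\aleph_\omega$.

\begin{definition}
A sequence $\seq{S_n:n\ge n_0}$ with $S_n\subseteq\omega_n$ is \emph{mutually stationary} if for large regular $\theta$ there are stationarily many $X\prec H_\theta$ with $\sup(X\cap\omega_n)\in S_n$ for all $n\geq n_0$.
\end{definition}

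Write $S^n_m=\{\alpha<\omega_n:\cof(\alpha)=\omega_m\}$. A sequence $\seq{S_n}$ \emph{has cofinalities} $\seq{\mu_n}$ if every member of $S_n$ has cofinality $\mu_n$. Stationary sets of points of cofinality $\omega$ are always mutually stationary \cite{FM}, and Ben-Neria \cite{BN} proved that the same can hold for each fixed uncountable cofinality. Our subject is sequences whose cofinalities keep changing. If one of the cofinalities is countable, little is needed to produce them.

\begin{theorem}[Koepke \cite{Ko}]\label{thm_Koepke}
If $\kappa$ is measurable, then in some generic extension $\kappa=\aleph_\omega$ and $\seq{S^2_0,S^3_1,S^4_0,S^5_1,\dots}$ is mutually stationary.
\end{theorem}

For two uncountable cofinalities the known construction asks for much more. Call $A\subseteq\omega$ \emph{sparse} if it is infinite and contains no two consecutive numbers. For $m<k$ let $\vec S(A,m,k)=\seq{S_n:n>k}$, where $S_n=S^n_m$ for $n\in A$ and $S_n=S^n_k$ otherwise.

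\begin{theorem}[Liu--Shelah \cite{LS}]\label{thm_LS}
Let $1\le m<k<\omega$ and let $A$ be sparse. If there are infinitely many cardinals of Mitchell order at least $\omega_m+1$, then $\vec S(A,m,k)$ is mutually stationary in some generic extension.
\end{theorem}

\begin{theorem}[Adolf--Cox--Welch \cite{ACW}]\label{thm_ACW}
Suppose some mutually stationary sequence has cofinalities $\seq{\mu_n}$ which are not eventually constant, and $\mu=\liminf_n\mu_n$ satisfies $\omega_1\le\mu<\aleph_\omega$. Then there is an inner model $W$ such that $\{\alpha<\omega_n:o^W(\alpha)\ge\mu\}$ is stationary for infinitely many $n$.
\end{theorem}

Later work has dealt with more demanding patterns of cofinalities; see Adolf \cite{Ad} for lower bounds and Adolf and Ben-Neria \cite{ABN} for constructions from stronger hypotheses. To our knowledge the gap between Theorems \ref{thm_LS} and \ref{thm_ACW} has stayed open, as has the suggestion in \cite{ACW} that Theorem \ref{thm_Koepke} should have an analogue for uncountable cofinalities. We close the gap by moving both bounds, and the new upper bound is such an analogue.

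The large cardinal at which the bounds meet is of Erd\H{o}s type. Let $\mu<\lambda$ be uncountable regular cardinals, and let $\cU=\seq{U(\alpha,\xi):\xi<o(\alpha)}$ be a coherent sequence of normal measures in the sense of Mitchell \cite{Mi74}.

\begin{definition}\label{def_anchor}
Let $\delta>\lambda$ be inaccessible. A \emph{$\delta$-model} is an $N\prec H_{\delta^+}$ which is closed under sequences of length less than $\lambda$. An ordinal $\eta$ is an \emph{anchor} of $N$ if
\begin{enumerate}
\item $N\cap\delta\subseteq\eta<\delta$ and $o(\eta)\ge\mu$;
\item for all $\xi<\mu$ and all $f\in N$ such that $f(\gamma)\subseteq V_\gamma$ for $\gamma<\delta$, there is $y\in N$ with $f(\gamma)=y\cap V_\gamma$ for $U(\eta,\xi)$-almost all $\gamma$.
\end{enumerate}
A \emph{chain} along $\kappa_0<\kappa_1<\cdots$ is a sequence $\seq{N_l}$ such that each $N_l$ is a $\kappa_l$-model with an anchor, and $N_{l+1}\cap H_{\kappa_l^+}=N_l$.
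\end{definition}

Clause (b) is weak amenability of the measures on $\eta$ to $N$.

\begin{definition}\label{def_cardinals}
A cardinal $\kappa>\lambda$ is \emph{$(\mu,\lambda)$-anchored} if there are a coherent sequence $\cU$ and a normal measure $U$ on $\kappa$ with the following property. For all $B\in U$ and $x\subseteq V_\kappa$ there is a \emph{$(B,x)$-chain}, that is, a chain $\seq{N_l:l<\omega}$ along cardinals $\kappa_l\in B$ with $x\cap V_{\kappa_l}\in N_l$ for all $l$.

A cardinal $\kappa>\mu$ is \emph{$\mu$-reflecting} if, for some coherent sequence, $o(\kappa)\geq\mu$ and for every $A\in\bigcap_{\xi<\mu}U(\kappa,\xi)$ there is $\eta<\kappa$ with $o(\eta)\ge\mu$ and $A\cap\eta\in\bigcap_{\xi<\mu}U(\eta,\xi)$.
\end{definition}

Here is our main result. For $k=m+1$, statement (a) is exactly the hypothesis of Theorem \ref{thm_ACW} with $\mu=\omega_m$.

\begin{theorem}\label{thm_main}
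Let $1\le m<k<\omega$. The following are equiconsistent over $\mathrm{ZFC}$.
\begin{enumerate}
\item Some mutually stationary sequence has cofinalities $\seq{\mu_n}$ with $\liminf_n\mu_n=\omega_m$ and $\limsup_n\mu_n\ge\omega_k$.
\item The sequence $\seq{S^{k+1}_m,S^{k+2}_k,S^{k+3}_m,S^{k+4}_k,\dots}$ is mutually stationary.
\item $\mathrm{GCH}$ holds and there is an $(\omega_m,\omega_k)$-anchored cardinal.
\end{enumerate}
\end{theorem}

The next proposition places this strength strictly between the earlier bounds.

\begin{proposition}\label{prop_compare}
\leavevmode
\begin{enumerate}
\item If $\kappa>\mu$ and $o(\kappa)\geq\mu+1$, then $\kappa$ is a limit of $\mu$-reflecting cardinals.
\item A $\mu$-reflecting $\kappa$ is $(\mu,\lambda)$-anchored for every regular $\lambda\in(\mu,\kappa)$.
\item If $\kappa$ is $(\mu,\lambda)$-anchored, then there is $\eta<\kappa$ with $o(\eta)\geq\mu$ such that $\{\alpha:o(\alpha)\ge\mu\}$ is stationary in $\eta$, and hence in unboundedly many inaccessibles below $\eta$.
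\end{enumerate}
\end{proposition}

Theorem \ref{thm_main} comes from two sharper statements. The first also shows that, below a $\mu$-reflecting cardinal, no patterns occur other than those of Liu and Shelah.

\begin{theorem}\label{thm_lower}
Assume the hypothesis of Theorem \ref{thm_ACW}, and suppose that no inner model of $\mathrm{GCH}$ has a $\mu$-reflecting cardinal. Let $\lambda=\limsup_n\mu_n$. Then:
\begin{enumerate}
\item $\lambda<\aleph_\omega$, and for all large $n$ either $\mu_n=\lambda$, or $\mu_n=\mu$ and $\mu_{n+1}=\lambda$;
\item $\aleph_\omega^V$ is $(\mu,\lambda)$-anchored in the core model $K$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_upper}
Assume $\mathrm{GCH}$. Let $1\le m<k<\omega$, let $\kappa$ be $(\omega_m,\omega_k)$-anchored, and let $A$ be sparse. Then in some generic extension $\kappa=\aleph_\omega$ and $\vec S(A,m,k)$ is mutually stationary.
\end{theorem}

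\begin{proof}[Proof of Theorem \ref{thm_main}]
Theorem \ref{thm_upper} leads from (c) to (b), and (b) implies (a). Assume (a). By Theorem \ref{thm_lower} and Proposition \ref{prop_compare}(b), some inner model $W$ of GCH has an $(\omega_m^V,\lambda)$-anchored cardinal with $\lambda\ge\omega_k^W$. Being anchored is preserved when the parameters are lowered, so $W$ satisfies (c).
\end{proof}

The proof of Theorem \ref{thm_lower} starts from the analysis of coiterations in \cite{ACW}, which uses an argument of Magidor \cite{Mag}. What we add is an identification of the measures in the coiteration with the measures of $K$ on the ordinals $\sup(X\cap\omega_n)$, and a way of turning this into a statement about $K$ alone. The forcing follows Koepke in using Prikry forcing before collapsing, and Liu and Shelah in end-extending a model at one cardinal after another. The iteration is a variant of those of Gitik \cite{G86,G88}. The new point is that anchors can replace measures on the cardinals that become the $\aleph_n$.

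\section{Preliminaries}

A set of ordinals is \emph{$\omega$-closed} if it contains all its limit points of cofinality $\omega$ below its supremum. An \emph{$\omega$-club} is an $\omega$-closed unbounded set. Cofinalities are computed in $V$ unless we say otherwise.

\subsection{Inner model theory}\label{sec_imt}

Mice and $K$ are as in \cite[Chapter 8]{Ze} and \cite{ACW}. In this subsection we assume that every extender on every mouse is a measure. In particular $0^\P$ does not exist. The total measures on the sequence of $K$ form a coherent sequence, to which $o$ and $U(\alpha,\xi)$ refer when we work with $K$.

\begin{fact}\label{fact_K}
\leavevmode
\begin{enumerate}
\item \textup{(Weak covering; \cite{MiH,Ze})} If $\delta\ge\omega_2$, then $\cof((\delta^+)^K)\ge|\delta|$.
\item \textup{(Maximality; \cite{MiH,Ze})} A normal $K$-ultrafilter $u$ with $\Ult(K,u)$ wellfounded is a total measure on the sequence of $K$.
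\item \textup{(\cite[Theorem 1]{Cox})} If $\eta>\omega_2$ is regular in $K$ and $\omega<\cof(\eta)<|\eta|$, then $o^K(\eta)\ge\cof(\eta)$.
\item \textup{(\cite{KW,SZ})} For every $K$-cardinal $\delta$, $K$ has a canonical $\square_\delta$-sequence, and it is definable over $K\|(\delta^+)^K$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 10]{ACW}}]\label{fact_cof}
Let $M$ be a premouse which is $(d+1)$-sound above $\gamma$. If $\rho_{d+1}^M\le\gamma<\beta\le\rho_d^M$ and $\beta$ is regular in $M$, then $\cof(\beta)=\cof(\rho^M_d)$.
\end{fact}

Fix a large regular $\theta$ such that, whenever an ultrapower of $K$ by an ultrafilter on an ordinal $\le\aleph_\omega$ is illfounded, $H_\theta$ contains a witness. We equip $H_\theta$ with a predicate for the sequence of $K$. For $X\prec H_\theta$ let $\sigma_X:H_X\to X$ be the inverse of the transitive collapse, let $K_X$ be the $K$ of $H_X$, and let $\beta_n=\sigma_X^{-1}(\aleph_n)$ for $n\le\omega$.

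\begin{fact}[{\cite[Lemma 44]{Cox}, in the form used in \cite[Section 3]{ACW}}]\label{fact_Cox}
Let $S$ be a stationary set of $X\prec H_\theta$ such that $X\cap\aleph_\omega$ is an $\omega$-closed proper subset of $\aleph_\omega$. For all but nonstationarily many $X\in S$, in the coiteration of $K$ with $K_X\|\beta_\omega$ the $K$-side drops by stage $1$ and the other side does not move.
\end{fact}

\subsection{Facts about mutual stationarity}

The next lemma is well known; see \cite{Bau,FM}.

\begin{lemma}\label{lem_finite}
Let $\mathfrak A$ be a Skolemized expansion of $H_\theta$, let $X\prec\mathfrak A$, and let $X'=\Sk^{\mathfrak A}(X\cup\omega_l)$.
\begin{enumerate}
\item $\sup(X'\cap\omega_n)=\sup(X\cap\omega_n)$ for all $n>l$. If these suprema have uncountable cofinality, then $X'\cap\aleph_\omega$ is $\omega$-closed.
\item Let $k\le l$ and $f:\omega\to k+1$. If $\sup(X\cap\omega_n)\in S^n_{f(n)}$ for all $n>l$, then some $X''\prec\mathfrak A$ has this property for all $n>k$.
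\end{enumerate}
\end{lemma}

\begin{proof}
(a) A function from $\omega_l$ to $\omega_n$ which lies in $X$ is bounded by a member of $X\cap\omega_n$. If $\alpha<\aleph_\omega$ is a limit point of $X'$ outside $X'$, then $\min(X'\setminus\alpha)$ has cofinality $\omega_n$ for some $n>l$, and $\cof(\alpha)=\cof(\sup(X'\cap\omega_n))$.

(b) Let $c_{l+1}\subseteq X$ have size at most $\omega_k$ and be cofinal in $X\cap\omega_n$ for all $n>l$. For $n=l,\dots,k+1$ choose $\delta_n\in S^n_{f(n)}\setminus\omega_{n-1}$ with $\Sk^{\mathfrak A}(c_{n+1}\cup\delta_n)\cap\omega_n=\delta_n$. Obtain $c_n$ by adding to $c_{n+1}$ a cofinal subset of $\delta_n$ of size at most $\omega_k$. Then $X''=\Sk^{\mathfrak A}(c_{k+1})\subseteq X'$ works.
\end{proof}

\subsection{Facts about anchors}

For a model $N$ put
\[
N(a)=\{f(a):f\in N\text{ is a function defined at }a\},\qquad N\res\eta=\{y\cap V_\eta:y\in N\}.
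\]
If $N$ is a $\delta$-model and $a\in V_\delta$, then $N(a)$ is a $\delta$-model including $N\cup\{a\}$. If $\eta\le\delta$ is a limit ordinal and $a\in V_\eta$, then $N(a)\res\eta$ consists of the sections $\{b:(a,b)\in y\}$ of the sets $y\in N\res\eta$. Note also that clause (b) of Definition \ref{def_anchor} depends only on $N\res\eta$.

\begin{lemma}\label{lem_onestep}
Let $\eta$ be an anchor of the $\delta$-model $N$.
\begin{enumerate}
\item If $a\in V_\eta$, then $N(a)\cap V_\delta\subseteq V_\eta$ and $\eta$ is an anchor of $N(a)$.
\item If $\alpha$ lies in every member of $(N\res\eta)\cap U(\eta,0)$, then $N(\alpha)\cap V_{\alpha+1}=N\res\alpha$ and $N(\alpha)\cap V_\alpha=N\cap V_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f:V_\delta\to V_\delta$ be in $N$. Applying the definition to $\gamma\mapsto\{b\in V_\gamma:f(b)\in V_\gamma\}$, we get $y\in N$ with $y\cap V_\eta=\{b\in V_\eta:f(b)\in V_\eta\}$. Then $N\cap V_\delta\subseteq y$, so $V_\delta\subseteq y$ by elementarity. Thus $V_\eta$ is closed under $f$. To verify Definition \ref{def_anchor}(b) for $g(a)$, where $g\in N$, apply it to $\gamma\mapsto\{(b,c)\in V_\gamma:c\in g(b)(\gamma)\}$ and take the section at $a$.

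(b) Let $f\in N$ and $f(\alpha)\subseteq V_\alpha$. We may assume that $f(\gamma)\subseteq V_\gamma$ for all $\gamma$. Take $y\in N$, $y\subseteq V_\delta$, as in the definition for $\xi=0$. Then $f(\alpha)=y\cap V_\alpha$ by the choice of $\alpha$. If $f(\alpha)\in V_\alpha$, then $f(\gamma)\in V_\gamma$ almost everywhere, so $y\cap V_\eta\in V_\eta$ by normality. By (a), $y\in V_\delta$. Since $N\cap\delta\subseteq\alpha$, we get $f(\alpha)=y\in N$. The reverse inclusions are clear.
\end{proof}

\begin{lemma}\label{lem_chain}
Let $\eta_0<\eta_1<\cdots$, and for each $l$ let $Z_l$ be a $\delta_l$-model with anchor $\eta_l$. Suppose that for all $l$
\[
Z_l\cap\delta_l\subseteq\eta_0,\quad Z_{l+1}\res\eta_l=Z_l\res\eta_l,\quad x\cap V_{\delta_l},\,B\cap\delta_l\in Z_l,\quad B\cap\eta_l\in U(\eta_l,0).
\]
Then there is a $(B,x)$-chain. If $W$ is an inner model which contains $\cU$, $B$, $x$ and each $Z_l$, and the hypotheses hold in $W$ for each $l$ separately, then $W$ has a $(B,x)$-chain.
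\end{lemma}

\begin{proof}
We choose $\kappa_l\in(\eta_l,\eta_{l+1})$ recursively. Given $s_l=\seq{\kappa_0,\dots,\kappa_{l-1}}$, let $Y_l=Z_{l+1}(s_l)$. Both $\eta_l$ and $\eta_{l+1}$ are anchors of $Z_{l+1}$, hence of $Y_l$. So distinct subsets of $\delta_{l+1}$ in $Y_l$ differ below $\eta_l$, and there are fewer than $\eta_{l+1}$ of them. Choose $\kappa_l>\eta_l$ in every member of $(Y_l\res\eta_{l+1})\cap U(\eta_{l+1},0)$, and let $N_l=Y_l(\kappa_l)\cap H_{\kappa_l^+}$.

Then $\kappa_l\in B$ is inaccessible and $N_l$ is a $\kappa_l$-model. By Lemma \ref{lem_onestep}(b), $N_l\cap\kappa_l\subseteq\eta_l$ and $N_l\cap V_{\kappa_l+1}=Y_l\res\kappa_l$. Hence $x\cap V_{\kappa_l}\in N_l$, and $\eta_l$ is an anchor of $N_l$. Since $Z_{l+2}(s_l)\res\eta_{l+1}=Y_l\res\eta_{l+1}$, two more applications of Lemma \ref{lem_onestep}(b) give
\[
N_{l+1}\cap V_{\kappa_l+1}=Z_{l+2}(s_l)(\kappa_l)\cap V_{\kappa_l+1}=Y_l\res\kappa_l=N_l\cap V_{\kappa_l+1}.
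\]
Therefore $N_{l+1}\cap H_{\kappa_l^+}=N_l$.

For the last statement, carry out each step in $W$. Then the tree of finite approximations to a $(B,x)$-chain, as defined in $W$, is illfounded in $V$ and hence in $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_compare}]
(a) If $A\in\bigcap_{\xi<\mu}U(\kappa,\xi)$, then by coherence $U(\kappa,\mu)$-almost every $\eta$ is as required in Definition \ref{def_cardinals}. So $\kappa$ is $\mu$-reflecting, both in $V$ and in $\Ult(V,U(\kappa,\mu))$.

(b) Let $U=U(\kappa,0)$, $B\in U$ and $x\subseteq V_\kappa$. Take $Z\prec H_\theta$ of size less than $\kappa$, closed under sequences of length less than $\lambda$, with $\cU\res(\kappa+1),B,x\in Z$. Let $N=Z\cap H_{\kappa^+}$. For $f$ and $\xi$ as in Definition \ref{def_anchor}(b), the set $y=[f]_{U(\kappa,\xi)}$ is in $N$, and
\[
\{\gamma<\kappa:o(\gamma)\ne\xi\text{ or }f(\gamma)=y\cap V_\gamma\}\in\textstyle\bigcap_{\zeta<\mu}U(\kappa,\zeta).
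\]
Intersect all these sets with $B\cup\{\gamma:o(\gamma)>0\}$ and with a final segment of $\kappa$, and reflect. This yields unboundedly many anchors $\eta$ of $N$ with $B\cap\eta\in U(\eta,0)$. Apply Lemma \ref{lem_chain} with $Z_l=N$ for all $l$.

(c) Let $S=\{\alpha<\kappa:o(\alpha)\ge\mu\}$. Take a $\delta$-model $N$ with $\delta<\kappa$, $S\cap\delta\in N$, and anchor $\eta$. Suppose $S$ is nonstationary in $\eta$. Then it is nonstationary in $U(\eta,0)$-almost every $\gamma$, and some $f\in N$ chooses clubs witnessing this. The corresponding $y\in N$, which we may take to be a subset of $\delta$, meets $\eta$ in a club disjoint from $S$. As $N\cap\delta\subseteq\eta$, elementarity shows that $y$ is a club in $\delta$ disjoint from $S$. But $\eta\in y\cap S$.
\end{proof}

\section{Proof of Theorem \ref{thm_lower}}

Assume that no inner model of GCH has a $\mu$-reflecting cardinal. Then
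\begin{equation}\label{eq_small}
\text{no mouse has a measure of order $\mu$ with critical point above $\mu$.}
\end{equation}
Indeed, iterating such a measure through the ordinals leaves an inner model of GCH in which the critical point is $\mu$-reflecting, as in the proof of Proposition \ref{prop_compare}(a). A mouse with an extender which is not a measure would have an iterate violating \eqref{eq_small}. So Section \ref{sec_imt} applies.

\subsection{The coiteration}

Call $X\prec H_\theta$ \emph{suitable} if $\mu\subseteq X$, the set $X\cap\aleph_\omega$ is $\omega$-closed, and the conclusion of Fact \ref{fact_Cox} holds for $X$. For suitable $X$, coiterate $K$ with $K_X$. Let $M_i$, $\kappa_i$, $\pi_{i,j}$ be the models, critical points and maps on the $K$-side. The critical points increase strictly. For $\beta\le\beta_\omega$ let $i(\beta)$ be the first stage from which no critical point below $\beta$ is used, and let $M^\beta=M_{i(\beta)}$.

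The $K_X$-side has no critical point below $\beta_\omega$. Since the $K$-side drops, the $K_X$-side does not drop, and its last model is an initial segment of the last model on the $K$-side. Hence $\mathcal P(\beta)\cap K_X\subseteq M^\beta$.

The following lemma is proved in \cite[Section 3]{ACW} for the cardinals $\beta_n$. We repeat the argument because we need it for other cardinals too.

\begin{lemma}\label{lem_thread}
Let $X$ be suitable, and suppose the cofinalities of the $K_X$-regular cardinals below $\beta_\omega$ are not eventually constant. Then the critical points are cofinal in $\beta_\omega$, and there is $\lambda_X$ such that for all large $K_X$-regular $\beta<\beta_\omega$:
\begin{enumerate}
\item there is no drop in $[i(\beta),i(\beta_\omega))$, and $\mathcal P(\beta)\cap M^\beta=\mathcal P(\beta)\cap K_X$;
\item if $\cof(\beta)\ne\lambda_X$, then $D_\beta=\{\kappa_i:i<i(\beta),\ \pi_{i,i(\beta)}(\kappa_i)=\beta\}$ is club in $\beta$.
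\end{enumerate}
In particular all large successor cardinals of $K_X$ below $\beta_\omega$ have cofinality $\lambda_X$.
\end{lemma}

In $D_\beta$ we count only the stages with $\kappa_i>\mu$ and $\kappa_i$ large in the sense of the lemma.

\begin{proof}
Suppose the critical points are bounded in $\beta_\omega$. Let $M$ be the shortest initial segment of $M^{\beta_\omega}$ which has height at least $\beta_\omega$ and projects below $\beta_\omega$. It exists because of the drop, and it is sound above some ordinal less than $\beta_\omega$. By Fact \ref{fact_cof} all large $K_X$-regular $\beta<\beta_\omega$ have the same cofinality, a contradiction.

So $i(\beta_\omega)$ is a limit ordinal. On a final segment of it there are no drops, the degree is a constant $d$, and $\rho_d^{M_i}$ has a constant cofinality $\lambda_X$. This gives (a).

Let $\cof(\beta)\neq\lambda_X$. Each $M_i$ is sound above the strict supremum of the earlier critical points. So by Fact \ref{fact_cof} the critical points are cofinal in $\beta$. For large $i<i(\beta)$ let $\beta^i\geq\kappa_i$ be the preimage of $\beta$ in $M_i$. It is regular there. If $\beta^i>\kappa_i$ for all large $i$, then the maps are continuous at $\beta^i$, and Fact \ref{fact_cof} gives $\cof(\beta)=\cof(\beta^i)=\lambda_X$. Thus $D_\beta$ is unbounded. If $i<i(\beta)$ is a limit of stages $j$ with $\kappa_j=\beta^j$, then $\beta^i=\sup_{j<i}\kappa_j\le\kappa_i$. So $D_\beta$ is closed.
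\end{proof}

In case (b), let $w^\beta_\xi$ be the total measure of order $\xi$ on $\beta$ in $M^\beta$, if there is one. By \eqref{eq_small} this requires $\xi<\mu$. Since $K_X$ does not move, $w^\beta_\xi=U^{K_X}(\beta,\xi)$ for $\xi<o^{K_X}(\beta)$, and the measure applied at $\gamma\in D_\beta$ has order $o^{K_X}(\gamma)$. Every $A\in\mathcal P(\beta)\cap K_X$ has a preimage at all large stages below $i(\beta)$. Hence
\begin{equation}\label{eq_indisc}
\text{for all large }\gamma\in D_\beta:\qquad \gamma\in A\iff A\in w^\beta_{o^{K_X}(\gamma)}.
\end{equation}

\begin{lemma}\label{lem_absorb}
Let $X$ be suitable, let $\beta\le\beta_\omega$, and let $w$ be a total measure on $\beta$ on the sequence of $M^\beta$. If $w\cap K_X\in H_X$, then $w\cap K_X$ is a total measure on the sequence of $K_X$.
\end{lemma}

\begin{proof}
By Fact \ref{fact_K}(b) and the choice of $\theta$, it suffices to see that $\Ult(K_X,w\cap K_X)$ is wellfounded. Suppose $f_l\in K_X$, $l<\omega$, are ordinal valued functions on $\beta$ which decrease modulo $w$. Move them along the $K_X$-side and restrict them to $\beta$. This gives functions $g_l$ in the last model $M$ of the $K$-side which decrease on the same sets. Copy the iteration from $M^\beta$ to $M$ using the ultrapower map $j_w$ of $M^\beta$. The last copy map $e$ sends $M$ to a wellfounded model and agrees with $j_w$ on $\mathcal P(\beta)\cap M$. Then the ordinals $e(g_l)(\beta)$ decrease, which is impossible.
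\end{proof}

\subsection{Clubs and the measures of $K$}

The next lemma is in the spirit of Mitchell's covering lemma for sequences of measures \cite{MiH}. We need it without assumptions on cardinal arithmetic. Treating infinitely many ordinals at once lets us disregard the finitely many drops.

\begin{lemma}\label{lem_club}
Let $\seq{\eta_n:n\in I}$ be an increasing sequence, cofinal in $\aleph_\omega$, of $K$-regular ordinals of cofinality $\mu$. For all large $n\in I$ we have $o^K(\eta_n)=\mu$, and every $B\in \mathcal P(\eta_n)\cap K$ which contains an $\omega$-club of $\eta_n$ belongs to $U(\eta_n,\xi)$ for unboundedly many $\xi<\mu$.
\end{lemma}

\begin{proof}
The first assertion follows from Fact \ref{fact_K}(c) and \eqref{eq_small}.

By Fact \ref{fact_Cox} there is a suitable $Y$ containing the sequence which is the union of an $\in$-chain of length $\mu^+$ of elementary substructures of size $\mu^+$, each including $\mu^+$. In this proof all notation refers to $Y$, and orders are computed in $K_Y$. By weak covering, all large successor cardinals of $K_Y$ below $\beta_\omega$ have cofinality $\mu^+$. The ordinals $\sigma_Y^{-1}(\eta_n)$ have cofinality $\mu$. So Lemma \ref{lem_thread} applies with $\lambda_Y=\mu^+$. Fix a large $n$ and put $\beta=\sigma_Y^{-1}(\eta_n)$, $D=D_\beta$ and $\pi_i=\pi_{i,i(\beta)}$. Fix $\kappa_j\in D$ and a club $C\in H_Y$ in $\beta$ of order type $\mu$ with $\min C>\kappa_j$. Let $E=C\cap D$.

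We first show that $E\in H_Y$. Every member of $E$ is closed under $\pi_j(f)$ for all $f:\kappa_j\to\kappa_j$ in $M_j$. Consider $\gamma\in C\setminus D$, and let $\kappa_i<\gamma<\kappa_{i'}$ be the adjacent members of $D$. No stage in $(i,i')$ has an image of $\kappa_i$ as its critical point, so $\pi_{i+1,i'}$ is continuous at $\pi_{i,i+1}(\kappa_i)$. Hence $\gamma\le\pi_i(f')(\kappa_i)$ for some $f':\kappa_i\to\kappa_i$ in $M_i$. The map $\pi_{j,i}$ is continuous at $(\kappa_j^+)^{M_j}$, so $f'=\pi_{j,i}(e)(a)$ for some $a<\kappa_i$ and some $\kappa_j$-sequence $e\in M_j$ of functions from $\kappa_j$ to $\kappa_j$. Put $f_\gamma(\nu)=\sup_{b<\nu}e(b)(\nu)$. Then $\pi_j(f_\gamma)(\kappa_i)\ge\gamma$.

There are at most $\mu$ functions $f_\gamma$, and $(\kappa_j^+)^{M_j}$ has cofinality $\mu^+$. So a single $g:\kappa_j\to\kappa_j$ in $M_j$ eventually dominates each of them. Then $\pi_j(g)$ dominates each $\pi_j(f_\gamma)$ from $\kappa_j$ on, and $E$ is the set of closure points of $\pi_j(g)$ in $C$. By Lemma \ref{lem_thread}(a), $\pi_j(g)\in K_Y$. Thus $E\in H_Y$.

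Next, no set $E_\xi=\{\gamma\in E:o(\gamma)=\xi\}$ contains one of its limit points. For suppose $\gamma=\kappa_i$ is such a point. The measure $w$ applied at stage $i$ has order $\xi$, so it is generated by the final segments of $E_\xi\cap\gamma$. Thus $w\in H_Y$, and Lemma \ref{lem_absorb} gives $o(\gamma)>\xi$, a contradiction. It follows that each $E_\xi$ is nonstationary in $\beta$. As $\cof(\beta)=\mu$, so is $\bigcup_{\xi<\xi_0}E_\xi$ for every $\xi_0<\mu$.

By elementarity we need only treat $B\in Y$. Then $\bar B=\sigma_Y^{-1}(B)$ contains an $\omega$-club of $\beta$. So for each $\xi_0<\mu$ there are arbitrarily large $\gamma\in E\cap\bar B$ with $o(\gamma)\ge\xi_0$. By \eqref{eq_indisc}, $\bar B\in w^\beta_\xi=U^{K_Y}(\beta,\xi)$ for some $\xi\in[\xi_0,\mu)$. Now apply $\sigma_Y$.
\end{proof}

\subsection{The pattern of cofinalities}

Let $\seq{\mu_n}$ be as in the theorem. By Lemma \ref{lem_finite}(a) and Fact \ref{fact_Cox}, there is a suitable $X$ containing $\seq{\mu_n}$ with $\cof(\beta_n)=\mu_n$ for all large $n$. Fix $X$, and write $\sigma=\sigma_X$ and $\eta_n=\sup(X\cap\omega_n)$. Lemma \ref{lem_thread} applies. From now on $n$ is always taken to be large.

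Suppose $\mu_n\ne\lambda_X$. Then $\sigma[D_{\beta_n}]$ is an $\omega$-club of $K$-regular ordinals in $\eta_n$. Each of its limit points of uncountable cofinality is regular in $K$, since a $K$-singular ordinal of uncountable cofinality has a club of $K$-singular ordinals. If $\mu_n>\mu$, there is such a limit point above $\omega_{n-1}$ of cofinality $\mu^+$, and Fact \ref{fact_K}(c) contradicts \eqref{eq_small}. Hence $\mu_n=\mu$.

The sequence is not eventually constant, so $\lambda=\lambda_X$ and $\mu<\lambda<\aleph_\omega$. Let $I=\{n:\mu_n=\mu\}$. For $n\in I$, the preimage of $(\omega_n^+)^K$ under $\sigma$ has cofinality $\lambda$. If $(\omega_n^+)^K<\omega_{n+1}$, then by weak covering that preimage would have cofinality $\mu_n=\mu$. So $(\omega_n^+)^K=\omega_{n+1}$ and $\mu_{n+1}=\lambda$. This proves part (a).

\subsection{Finding chains in $K$}

For $n\in I$ write $w^n_\xi$ for $w^{\beta_n}_\xi$. We have seen that Lemma \ref{lem_club} applies to a final segment of $\seq{\eta_n:n\in I}$.

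\begin{claim}\label{clm_match}
Let $n\in I$ and $\xi<\mu$. Then $w^n_\xi$ exists, and $\sigma(A)\cap\eta_n\in U(\eta_n,\xi)$ for every $A\in w^n_\xi$.
\end{claim}

\begin{proof}
If $w^n_\xi$ did not exist, then all members of $\sigma[D_{\beta_n}]$ would have order less than $\xi$, contrary to Lemma \ref{lem_club}. For $A\in w^n_\xi$ define in $K_X$
\[
A'=\{\gamma<\beta_n:o(\gamma)\le\xi\text{ or }A\cap\gamma\in U(\gamma,\xi)\}.
\]
By coherence $A'$ belongs to every $w^n_\zeta$. By \eqref{eq_indisc} it contains a final segment of $D_{\beta_n}$. By Lemma \ref{lem_club}, $\sigma(A')\cap\eta_n\in U(\eta_n,\zeta)$ for some $\zeta>\xi$. Coherence now gives the claim.
\end{proof}

By the claim and the elementarity of $\sigma$, the mouse $M^{\beta_n}$ satisfies that $\beta_n$ is $\mu$-reflecting. For $n\le n'$ in $I\cup\{\omega\}$ let $\pi^{n,n'}:M^{\beta_n}\to M^{\beta_{n'}}$ be the iteration map.

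\begin{claim}\label{clm_onethread}
For all large $n<n'$ in $I\cup\{\omega\}$ we have $\pi^{n,n'}(\beta_n)=\beta_{n'}$.
\end{claim}

\begin{proof}
Suppose $n<n'$ are in $I$ and $\gamma=\pi^{n,n'}(\beta_n)<\beta_{n'}$. Iteration maps send a largest cardinal to a largest cardinal, so $\beta_n^{++}$ exists in $M^{\beta_n}$. Being $\mu$-reflecting is a first order property of the level of that height. So $\gamma$ is $\mu$-reflecting in $M^{\beta_{n'}}$, and hence in $K_X$. Then $\sigma(\gamma)$ is $\mu$-reflecting in $K$, contrary to our assumption.

Thus the ordinals $\pi^{n,\omega}(\beta_n)$ are nonincreasing in $n\in I$. They have an eventual value $\gamma\geq\beta_\omega$, which proves the claim for $n'<\omega$. An ordinal below $\gamma$ has the form $\pi^{n,\omega}(\alpha)$ with $\alpha<\beta_n$, and so equals $\alpha$. Hence $\gamma=\beta_\omega$.
\end{proof}

Let $w$ be the total measure of order $0$ on $\beta_\omega$ in $M^{\beta_\omega}$. Let $U$ be the set of $B\in\mathcal P(\aleph_\omega)\cap K$ such that for all large $n\in I$,
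\[
\omega_n\in B\ \text{ if }o^K(\omega_n)=0,\qquad B\cap\omega_n\in U(\omega_n,0)\ \text{ if }o^K(\omega_n)>0.
\]
Then $U\in X$. For $B=\sigma(\bar B)$ and large $n$ we have $\bar B=\pi^{n,\omega}(\bar B\cap\beta_n)$. In both cases the displayed condition then says that $\bar B\cap\beta_n\in w^n_0$, that is, $\bar B\in w$. So $\sigma^{-1}(U)=w\cap K_X$. By Lemma \ref{lem_absorb}, $U$ is a normal measure in $K$.

We show that $U$ witnesses part (b). By elementarity it is enough to find a $(B,x)$-chain in $K$ for $B\in U\cap X$ and $x\in X\cap K$ with $x\subseteq V^K_{\aleph_\omega}$. Let $n_0<n_1<\cdots$ list a final segment of $I$, with $n_0$ so large that $\omega_{n_0}>\lambda$ and $\sigma^{-1}(B),\sigma^{-1}(x)\in\ran\pi^{n_0,\omega}$. Put $\delta_l=\omega_{n_l}$. The map $\sigma\circ\pi^{n_0,n_l}$ restricts to an elementary embedding
\[
e_l:K_X\|(\beta_{n_0}^+)^{K_X}\longrightarrow K\|(\delta_l^+)^K .
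\]
Let $P_l=\ran e_l$, and for $l\ge1$ let $Z_l=\bigcup_{a<\delta_0}P_l(a)\prec K\|(\delta_l^+)^K$.

For subsets $y$ of $K_X\|\beta_{n_0}$ we have $e_{l+1}(y)\cap V_{\delta_l}=e_l(y)$. It follows that
\[
Z_l\cap\delta_l=\delta_0<\eta_{n_1}\quad\text{and}\quad Z_{l+1}\res\eta_{n_l}=Z_l\res\eta_{n_l}.
\]
Also $x\cap V_{\delta_l}$ and $B\cap\delta_l$ lie in $Z_l$, and $B\cap\eta_{n_l}\in U(\eta_{n_l},0)$ by Claim \ref{clm_match}. So Lemma \ref{lem_chain}, with $W=K$, reduces the theorem to the next claim. Its proof uses square as in \cite{FM,KW}.

\begin{claim}
Let $l\geq1$. Then $Z_l\in K$, and in $K$ it is a $\delta_l$-model with anchor $\eta_{n_l}$.
\end{claim}

\begin{proof}
Let $\tau=\sup(P_l\cap\mathrm{On})$. Then $\cof(\tau)=\lambda$, so $\tau<(\delta_l^+)^K$ by weak covering. An ordinal of cofinality $\omega$ in the domain of $e_l$ has cofinality less than $\beta_{n_0}$ in $M^{\beta_{n_0}}$, because $\cof(\beta_{n_0})=\mu$. So $e_l$ is continuous there, and $P_l\cap\tau$ is an $\omega$-club.

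Let $\seq{C_\nu}$ be the canonical $\square_{\delta_l}$-sequence of $K$. Cofinally many limit points $\nu$ of $C_\tau$ lie in $P_l$. For these, $C_\tau\cap\nu=C_\nu$ is in $P_l$, and its order type is in $P_l\cap\delta_l\subseteq\delta_0$. Hence $C_\tau\subseteq Z_l$. Let $h_\nu$ be the $K$-least surjection of $\delta_l$ onto $K\|\nu$. Then
\[
Z_l=\bigcup_{\nu\in C_\tau}h_\nu[\delta_0]\in K .
\]
A sequence in $K$ of fewer than $\lambda$ members of $Z_l$ lies within a single $h_\nu[\delta_0]$. It has a sequence of indices in $K\|\delta_0\subseteq Z_l$, so it belongs to $Z_l$.

It remains to check Definition \ref{def_anchor}(b). Taking sections as in Lemma \ref{lem_onestep}(a), we may assume $f=e_l(\bar f)$. The measure $w^{n_0}_\xi$ is weakly amenable, so for some $\bar y\in K_X$ the set $A=\{\gamma:\bar f(\gamma)=\bar y\cap V_\gamma\}$ is in $w^{n_0}_\xi$. Then $\pi^{n_0,n_l}(A)\in w^{n_l}_\xi$, and Claim \ref{clm_match} gives $e_l(A)\cap\eta_{n_l}\in U(\eta_{n_l},\xi)$. So $y=e_l(\bar y)$ works.
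\end{proof}

Theorem \ref{thm_lower} is proved.

\section{Proof of Theorem \ref{thm_upper}}

Let $\mu=\omega_m$ and $\lambda=\omega_k$, and let $\cU$ and $U$ witness that $\kappa$ is $(\mu,\lambda)$-anchored. Stronger conditions are smaller. An order is \emph{$\rho$-closed} if decreasing sequences of length less than $\rho$ have lower bounds.

\subsection{Adding a Prikry sequence}

Let $\seq{\kappa_n:n<\omega}$ be a Prikry sequence for $U$ consisting of Mahlo cardinals.

\begin{lemma}\label{lem_prikry}
In $V[\seq{\kappa_n}]$, for every sequence of sets $z_n\in H_{\kappa_n^+}$ there are $n_0$ and a chain $\seq{N_n:n\ge n_0}$ along $\seq{\kappa_n:n\ge n_0}$ with $z_n\in N_n$ and $|N_n|=\lambda$.
\end{lemma}

\begin{proof}
The size can be arranged afterwards. Intersect each $N_n$ with one $Z\prec H_\theta$ which has size $\lambda$, is closed under shorter sequences, and contains the chain and $\cU\res\kappa$. We may also assume that $z_n\subseteq\kappa_n$.

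Suppose $(t,B_0)$ forces that there is no such chain with $n_0=\lh(t)$. For a finite increasing sequence $s$ from $B\subseteq B_0$, let $p(s,B)$ be the weakest extension of $(t,B)$ with stem $t^\frown s$. By the Prikry property and normality, we may shrink $B_0$ so that there are sets $x_s\subseteq\kappa$ with
\[
p(s^\frown\alpha,B_0)\Vdash\dot z_{n_0+\lh(s)}=x_s\cap\alpha
\]
for all $s^\frown\alpha$. Let $x=\{(s,\gamma):\gamma\in x_s\}$. Consider the tree of finite chains along initial segments of $\seq{\kappa_n:n\ge n_0}$ which satisfy $x\cap V_{\kappa_n}\in N_n$. In such a chain $\seq{\kappa_{n_0},\dots,\kappa_{n-1}}\in N_n$, and so $z_n\in N_n$. Thus the tree is forced to be wellfounded. Let $\dot r$ name its rank function.

There are fewer than $\kappa$ such chains $c$ along any given $s$. By the strong Prikry property and a diagonal intersection, there is $B\in U$, $B\subseteq B_0$, with the following property: for every $s$ from $B$ and every such $c$ along $s$, all sufficiently long $s'\supseteq s$ from $B$ are such that $p(s',B)$ decides $\dot r(c)$. Take a $(B,x)$-chain in $V$, along $s^*$ say. The conditions $p(s^*\res l,B)$ decrease, and they eventually decide the rank of each initial segment of the chain. These ranks form an infinite decreasing sequence of ordinals, a contradiction.
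\end{proof}

From now on $V$ denotes the Prikry extension. It satisfies GCH and has the same $V_\kappa$. We truncate $\cU$ so that $o(\alpha)\le\mu$ for all $\alpha$, and we delete the measures on the $\kappa_n$. This affects neither coherence nor the anchors of the $N_n$ with $n>n_0$.

\subsection{Towers of ultrafilters}

Let $\alpha>\mu$ be inaccessible and let $\ell\le\mu$ be a limit ordinal. A \emph{tower of length $\ell$ on $\alpha$} consists of $\alpha$-complete ultrafilters $W_{s,i}$ on ${}^i\alpha$, for $s\in{}^{<\ell}\alpha$ and $\lh(s)\le i<\ell$. We require that $W_{s,i}$ concentrates on extensions of $s$, and that:
\begin{enumerate}[label=(T\arabic*)]
\item there is a normal measure $W$ on $\alpha$ such that each $W_{s,\lh(s)+1}$ is the image of $W$ under $c\mapsto s^\frown c$;
\item if $\lh(s)\le j\le i$, then $A\in W_{s,i}$ if and only if $\{t\in{}^j\alpha:A\in W_{t,i}\}\in W_{s,j}$.
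\end{enumerate}
By (T2), restriction projects $W_{s,i}$ to $W_{s,j}$.

\begin{lemma}\label{lem_normal}
Let $j<i<\ell$ and $f:{}^i\alpha\to V_\alpha$. There is $h:{}^j\alpha\to V_\alpha$ such that for $W_{\emptyset,i}$-almost all $t$, if $f(t)\in V_{t(j)}$ then $f(t)=h(t\res j)$.
\end{lemma}

\begin{proof}
Fix $s\in{}^j\alpha$. For each $c$, completeness shows that modulo $W_{s^\frown c,i}$ the function $f$ either avoids $V_c$ or has a constant value in $V_c$. If the latter holds for $W$-almost all $c$, then by normality the value is $W$-almost always the same. Call it $h(s)$. Now use (T2).
\end{proof}

A set $T\subseteq{}^{<\ell}\alpha$ of extensions of $s$ is \emph{large above $s$} if $s\in T$ and $T\cap{}^i\alpha\in W_{t,i}$ whenever $t\in T$ and $\lh(t)\le i<\ell$. It is a \emph{tree with trunk $s$} if, in addition, it contains $t\res j$ whenever $t\in T$ and $j\ge\lh(s)$. Every large set contains a tree with the same trunk: keep those $t$ all of whose restrictions of length at least $\lh(s)$ are in the set.

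The \emph{tower forcing} consists of the trees, ordered by inclusion. An extension is \emph{direct}, written $\le^*$, if it keeps the trunk. The intersection of fewer than $\alpha$ trees with trunk $s$ is a tree, so $\le^*$ is $\alpha$-closed. The union of the trunks in a generic filter is a sequence $b\in{}^\ell\alpha$ which runs through every tree in the filter.

We shall use the following \emph{amalgamation}. Let $A\in W_{s,i}$, and for $t\in A$ let $T^t$ be a tree with trunk $t$. By (T2), the $u\supseteq s$ such that either $\lh(u)\le i$ and $A\in W_{u,i}$, or $u\in T^t$ for some $t\in A$, form a large set. So there is a tree with trunk $s$ whose $i$-th level is contained in $A$ and below which the $T^t$ are predense.

\begin{lemma}
Every statement in the forcing language of the tower forcing is decided by a direct extension of any given condition.
\end{lemma}

\begin{proof}
Call $t$ neutral if no tree with trunk $t$ decides the statement. By amalgamation, if $t$ is neutral then so are $W_{t,i}$-almost all its extensions, for each $i$. So if some $s$ were neutral, there would be a tree consisting of neutral nodes. No extension of that tree would decide the statement, which is absurd. Finally, trees with the same trunk have a common direct extension.
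\end{proof}

\subsection{The iteration}

Let $a_0<a_1<\cdots$ list the members of $A$ above $k+1$. Put
\[
\rho_0=\omega_{a_0-1},\qquad \rho_n=\kappa_{n-1}^{+(a_n-a_{n-1}-1)}\quad(n>0).
\]
Then $\rho_0>\lambda$, and $\rho_n>\kappa_{n-1}$ because $A$ is sparse. We define an Easton support iteration $\seq{\PP_\alpha,\dot\QQ_\alpha}$ of Prikry-type forcings, of length $\kappa$, as in \cite[Section 6]{GH}. Thus an extension must be direct at all but finitely many coordinates of the old support, and a direct extension must be direct at all of them. In both cases new coordinates may be added freely. The iterands are as follows.
\begin{itemize}
\item If $o(\alpha)>0$, then $\QQ_\alpha$ is the tower forcing for a tower of length $\omega\cdot o(\alpha)$ on $\alpha$, defined below.
\item $\QQ_{\kappa_n}=\Col(\rho_n,{<}\kappa_n)$, with every extension counted as direct.
\item All other iterands are trivial.
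\end{itemize}

We use these standard properties of such iterations \cite{G86,GH}. If $\alpha$ is Mahlo, then $\PP_\alpha\subseteq V_\alpha$ is $\alpha$-c.c.\ and keeps $\alpha$ inaccessible. Each $\PP_\beta$ and each quotient $\PP_\beta/G_{\alpha+1}$ has the Prikry property, and its direct order is $\rho$-closed if its nontrivial iterands have index at least $\rho$ and $\rho$-closed direct orders. Consequently:
\begin{enumerate}[label=(R)]
\item Suppose the direct order of $\PP_\beta/G_{\alpha+1}$ is $\delta^+$-closed, $\tau$ names a subset of $\delta$, and $p\in\PP_\beta$. Then some $q\le^*p$ with $q\res(\alpha+1)=p\res(\alpha+1)$ forces $\tau$ to equal a $\PP_{\alpha+1}$-name.
\end{enumerate}
It follows that $\PP_\kappa$ adds no bounded subsets to $\rho_0$, and that for $n>0$ no bounded subsets are added to $\rho_n$ after stage $\kappa_{n-1}$. As $\PP_{\kappa_n+1}$ is $\kappa_n$-c.c.\ and has size $\kappa_n$, we have $\kappa_n=\aleph_{a_n}$ and $\kappa=\aleph_\omega$ in the extension.

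We now define the towers. Fix a wellorder $\lhd$ of $V_\kappa$. In $V[G_\alpha]$ we build the tower on $\alpha$ in steps $\xi<o(\alpha)$. Step $\xi$ extends it from length $\ell=\omega\cdot\xi$ to length $\ell+\omega$, and at limits we take unions. Let $j:V\to M$ be the ultrapower map by $U(\alpha,\xi)$. Step $\xi$ will use only $j\res V_{\alpha+1}$, the iteration below $\alpha$, and $\lhd\res V_\alpha$. For each earlier step, these data are the same in $M$ as in $V$. So by coherence of $\cU$,
\begin{equation}\label{eq_coherent}
\text{the tower which $j(\PP_\alpha)$ uses at $\alpha$ is the one of length $\omega\cdot\xi$ built before step $\xi$.}
\end{equation}
Thus $j(\PP_\alpha)=\PP_\alpha*\dot\QQ*\dot{\mathbb R}$, where $\QQ$ is the forcing for this tower, or is trivial if $\xi=0$. The direct order of $\mathbb R$ is $\alpha^+$-closed. Let $\dot b$ name the generic sequence of $\QQ$ if $\xi>0$, and let it name $\alpha$ if $\xi=0$.

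By GCH, list the nice $\PP_\alpha$-names for subsets of $V_\alpha[G_\alpha]$ as $\seq{\dot A_\nu:\nu<\alpha^+}$. Since $M$ is closed under $\alpha$-sequences, we can choose $\PP_\alpha*\dot\QQ$-names $r_\nu\in M$, for $\nu<\alpha^+$, which are forced to be $\le^*$-decreasing in $\dot{\mathbb R}$, with $r_\nu$ forced to decide ``$\dot b\in j(\dot A_\nu)$''. The list and the names are always chosen $j(\lhd\res V_\alpha)$-least.

If $\xi=0$, let $W$ consist of the sets $\dot A_\nu^{G_\alpha}\subseteq\alpha$ for which the decision is positive. Any $\alpha$ many of these statements are decided by a single $r_\nu$, so $W$ is a normal measure. Its finite powers give a tower of length $\omega$.

If $\xi>0$ and $\lh(s)<\ell$, put $\dot A_\nu^{G_\alpha}\subseteq{}^\ell\alpha$ into $W_{s,\ell}$ if
\[
(T,r_\nu)\Vdash\dot b\in j(\dot A_\nu)\text{ over $M[G_\alpha]$, for some tree $T$ with trunk $s$.}
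\]
This does not depend on the name, because $j$ fixes the conditions of $\PP_\alpha$. The conditions $(T,r_\nu)$ with trunk $s$ decide all these statements, by the Prikry property of $\QQ$, and any fewer than $\alpha$ of them have a lower bound of the same form. So $W_{s,\ell}$ is an $\alpha$-complete ultrafilter concentrating on extensions of $s$.

To check (T2) at level $\ell$, suppose $E\in W_{t,\ell}$ for $W_{s,i}$-almost all $t$. Fix one name $\dot A_\nu$ for $E$ and amalgamate the witnessing trees. This gives $E\in W_{s,\ell}$. The converse follows by taking complements. Finally, (T1) and (T2) determine the ultrafilters at the levels between $\ell$ and $\ell+\omega$, as products with finite powers of $W$. This completes the definition.

\subsection{Extending one model}

\begin{lemma}\label{lem_local}
Let $p\in\PP_\kappa$, $n>0$, $\alpha=\kappa_n$ and $\rho=\rho_n$. Let $N$ be an $\alpha$-model of size $\lambda$ with an anchor. Suppose $N$ contains $\kappa_{n-1}$, $p\res(\alpha+1)$, and the iteration up to $\alpha+1$ together with the names for its towers. Then some $q\le^*p$, which differs from $p$ only on $(\kappa_{n-1},\alpha]$, forces the following. There is an increasing sequence $C=\seq{c_i:i<\mu}\in V_\alpha[G_\alpha]$ of ordinals such that for all $i<\mu$,
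\[
N[G_{\alpha+1}](C\res i)\cap\alpha\subseteq c_i\qquad\text{and}\qquad N[G_{\alpha+1}](C\res i)\cap\rho\subseteq N[G_{\kappa_{n-1}+1}].
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the anchor and write $N'=N[G_\alpha]$. No subsets of $\lambda$ are added, so $N'$ is an $\alpha$-model in $V[G_\alpha]$. We extend $p$ below $\eta$, then at $\eta$, and then at $\alpha$.

\emph{Below $\eta$.} List the $\PP_\alpha$-names in $N$ for ordinals below $\rho$ in type $\lambda$. Apply (R) inside $N$ to each in turn, reducing it to a $\PP_{\kappa_{n-1}+1}$-name in $N$. The closure of $N$ carries us through limit stages. The resulting $\le^*$-decreasing sequence below $p\res\alpha$ has a lower bound whose support is contained in $\sup(N\cap\alpha)<\eta$. This bound forces
\begin{equation}\label{eq_semi}
N'\cap\rho\subseteq N[G_{\kappa_{n-1}+1}].
\end{equation}

\emph{At $\eta$.} Let $e$ be the inverse of the transitive collapse of $\bigcup_{a\in V_\eta}N(a)$. By Lemma \ref{lem_onestep}(a), $e(\eta)=\alpha$, and $e^{-1}(y)=y\cap V_\eta$ for $y\subseteq V_\alpha$ in $N$. The map $e$ lifts to the extensions by $G_\eta$ and $G_\alpha$. So every $f:{}^i\alpha\to V_\alpha[G_\alpha]$ in $N'$ restricts to the function $e^{-1}(f):{}^i\eta\to V_\eta[G_\eta]$. The family of all these restrictions lies in $V[G_\eta]$ and has size $\lambda$.

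The tower on $\eta$ has length $\omega\cdot\mu=\mu$. We claim that for such $f$ and for $j<i<\mu$, the function $h$ of Lemma \ref{lem_normal} for $e^{-1}(f)$ can be chosen to be the restriction of a member of $N'$. Fix a name $\dot f\in N$ with $\dot f\subseteq V_\alpha$, and fix $\xi<\mu$ with $i<\omega\cdot\xi$. For $\gamma<\alpha$ of order $\xi$, let $F(\gamma)\subseteq V_\gamma$ be a $\PP_\gamma$-name for a function as in Lemma \ref{lem_normal}, for the tower on $\gamma$ and the function named by $\dot f\cap V_\gamma$. Put $F(\gamma)=\emptyset$ where this makes no sense. We can take $F\in N$. By \L o\'s's theorem and \eqref{eq_coherent}, $[F\res\eta]_{U(\eta,\xi)}$ names a function $h$ as required for the tower on $\eta$. Since $\eta$ is an anchor, this name is $e^{-1}(y)$ for some $y\in N$. Thus $h$ is the restriction of $y^{G_\alpha}\in N'$, as claimed.

By (T1) and (T2), for $W_{\emptyset,i}$-almost all $t$ the ordinal $t(j)$ is inaccessible and $g(t\res j)$ has rank below $t(j)$, for any given $g:{}^j\alpha\to V_\alpha[G_\alpha]$ in $N'$. Altogether we have described $\lambda$ sets of measure one. Take a tree with empty trunk whose levels lie inside them, and put a name for it at coordinate $\eta$.

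Let $C=\seq{c_i:i<\mu}$ be the generic sequence at $\eta$, and let $Y_i=N'(C\res i)$. In $V[G_\alpha]$ the $Y_i$ are $\alpha$-models of size $\lambda$, the $c_i$ are inaccessible, and for $j<i<\mu$,
\begin{equation}\label{eq_ladder}
Y_0=N',\qquad Y_j\cup\{c_j\}\subseteq Y_i,\qquad Y_j\cap V_\alpha\subseteq V_{c_j},\qquad Y_i\cap V_{c_j}\subseteq Y_j.
\end{equation}
In particular $C$ is increasing and $\rho<c_0$.

\emph{At $\alpha$.} Work in $V[G_\alpha]$. List in type $\lambda$ the pairs $(i,D)$ with $D\in Y_i$ dense in $\Col(\rho,{<}\alpha)$. We build a decreasing sequence $\seq{u_\zeta:\zeta<\lambda}$, starting with the value of $p(\alpha)$, such that $u_\zeta\res c_i\in Y_i$ for all $i<\mu$. At limits take unions; the requirement persists by the closure of the $Y_i$.

To treat $(i,D)$, choose $r\in D\cap Y_i$ extending $u_\zeta\res c_i$. Then $r\in V_{c_i}$, so $u_{\zeta+1}=u_\zeta\cup r$ is a condition. For $j\ge i$ its restriction to $c_j$ is clearly in $Y_j$. For $j<i$ that restriction is $r\res c_j$. It lies in $Y_i\cap V_{c_j}$, as $c_j>\rho$ is regular, and so in $Y_j$ by \eqref{eq_ladder}.

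Since $\lambda<\rho$, the union of the $u_\zeta$ is a condition. Put a name for it at coordinate $\alpha$. If $H$ is the generic filter for the collapse, then $Y_i[H]\cap\alpha=Y_i\cap\alpha$ for all $i$. As $N[G_{\alpha+1}](C\res i)\subseteq Y_i[H]$, the lemma follows from \eqref{eq_semi} and \eqref{eq_ladder}.
\end{proof}

\subsection{Mutual stationarity}

Let $p\in\PP_\kappa$ force that $\dot F:\kappa^{<\omega}\to\kappa$. We find $q\le p$ forcing that some set closed under $\dot F$ meets all but finitely many of the requirements of $\vec S(A,m,k)$. By Lemma \ref{lem_finite}(b) this proves the theorem.

Apply (R) above $\kappa_0,\kappa_1,\dots$ in turn. Each coordinate changes only finitely often, so we may assume that $p$ forces $\dot F\cap(\kappa_n^{<\omega}\times\kappa_n)$ to equal a $\PP_{\kappa_n+1}$-name $\dot F_n\in H_{\kappa_n^+}$, for every $n$. By Lemma \ref{lem_prikry} there is a chain $\seq{N_n:n\ge n_0}$, with $n_0>0$, in which $N_n$ contains $\dot F_n$ and satisfies the hypotheses of Lemma \ref{lem_local}. The extensions of $p$ given by that lemma concern disjoint intervals, so they combine to a single $q\le^*p$.

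Let $G$ be generic with $q\in G$, and let $C_n$ be the resulting sequences. Put $N_n^*=N_n[G_{\kappa_n+1}]$ and $N_n^-=N_n[G_{\kappa_{n-1}+1}]$, and define
\[
X_n=\bigcup_{i<\mu}N_n^*(\seq{C_{n_0}\res i,\dots,C_n\res i})\cap\kappa_n,\qquad X=\bigcup_{n\ge n_0}X_n .
\]
The $X_n$ increase, and $X$ is closed under $F$.

\begin{claim}
Let $n>n_0$. Then $\sup X_n=\sup\ran C_n$ and $X_n\cap\kappa_{n-1}=X_{n-1}$. For every cardinal $\delta\in(\kappa_{n-1},\rho_n]$ we have $\sup(X_n\cap\delta)=\sup(N_n\cap\delta)$.
\end{claim}

\begin{proof}
Let $S=V_{\kappa_{n-1}}[G_{\kappa_{n-1}}]$, a set of size $\kappa_{n-1}$. Any $\gamma\in X_n$ has the form $f(a,C_n\res i)$, where $a=\seq{C_{n_0}\res i,\dots,C_{n-1}\res i}\in S$ and $f\in N_n^*$ maps $S\times V_{\kappa_n}[G_{\kappa_n}]$ into $\kappa_n$. The supremum of the values $f(b,C_n\res i)$ for $b\in S$ lies in $N_n^*(C_n\res i)\cap\kappa_n$. So $\gamma<C_n(i)$. Since $\ran C_n\subseteq X_n$, the first assertion follows.

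Now let $\delta\in[\kappa_{n-1},\rho_n]$ be a cardinal with $\gamma<\delta$. Define $t:S\to\delta$ by $t(b)=f(b,C_n\res i)$ if this is below $\delta$, and $t(b)=0$ otherwise. Then $t\in V[G_{\kappa_{n-1}+1}]$. That model has only $\rho_n$ functions from $S$ to $\rho_n$, and $N_n^-$ contains an enumeration of them. The index of $t$ lies in $N_n^*(C_n\res i)\cap\rho_n\subseteq N_n^-$. Hence $t\in N_n^-$.

If $\delta>\kappa_{n-1}$, then $\gamma\le\sup\ran t\in N_n^-\cap\delta$. Also $\sup(N_n^-\cap\delta)=\sup(N_n\cap\delta)$, because $|\PP_{\kappa_{n-1}+1}|<\delta$. If $\delta=\kappa_{n-1}$, then $t$ has a name in $N_n\cap H_{\kappa_{n-1}^+}=N_{n-1}$, and so $\gamma=t(a)\in X_{n-1}$.
\end{proof}

By the claim, $X\cap\kappa_n=X_n$. For $n>n_0$, the ordinal $\sup(X\cap\aleph_{a_n})$ therefore has cofinality $\mu$. For $a_{n-1}<j<a_n$, the ordinal $\sup(X\cap\aleph_j)=\sup(N_n\cap\aleph_j)$ has cofinality $\lambda$, since $N_n$ has size $\lambda$ and is closed under shorter sequences in $V$. Theorem \ref{thm_upper} is proved.

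\section{Open Problems}

\begin{question}
Is an $(\omega_m,\omega_{k+1})$-anchored cardinal strictly stronger in consistency strength than an $(\omega_m,\omega_k)$-anchored cardinal?
\end{question}

\begin{question}
By Theorem \ref{thm_lower}, mutual stationarity of a sequence in which $\omega_1$, $\omega_2$ and $\omega_3$ all occur infinitely often, and $\omega$ does not, yields an inner model with an $\omega_1$-reflecting cardinal. What is its exact strength?
\end{question}

\end{document}
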